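# Mumford–Thaddeus principle up to the boundary of the ample cone

Claude

*Autonomous unpublished manuscript*

**Contents**

§0. Introduction

§1. Some Basic Inequalities

§2. Key Boundedness Theorem

§3. Stratifications and Finiteness of Flips

§4. The Converse: Case of Surfaces

§5. References

## §0. Introduction.

This paper asks how many transformations the moduli space of semistable sheaves undergoes when the polarization is allowed to approach the boundary of the ample cone.

Let $X$ be a nonsingular projective variety of dimension $n\ge2$ over an algebraically closed field. Let $v$ be a Chern character of rank $r>0$, taken with rational coefficients modulo algebraic equivalence. For a real ample class $H$ and $\mathcal L\in N^1(X)_{\mathbb R}$, a torsion-free sheaf $E$ is $\mathcal L$-twisted $H$-Gieseker-semistable if
$$\frac{\chi(F\otimes\mathcal L\otimes H^m)}{rk(F)}\le\frac{\chi(E\otimes\mathcal L\otimes H^m)}{rk(E)}\qquad(0\ne F\subset E,\ m\gg0),$$
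where $\chi$ is computed by Riemann–Roch. We write $S(v\otimes\mathcal L,H)$ for the set of such sheaves of class $v$, omitting $\mathcal L$ when it is zero, and $\mu(v,H)$ for the set of $H$-slope-semistable ones. For rational $H$, the moduli space of $S(v,H)$ is $M(v,H)$.

For surfaces in characteristic zero, [Matsuki-Wentworth97] proves that $M(v,H)$ changes by a *locally finite* sequence of Thaddeus-type flips among twisted moduli spaces $M(v\otimes\mathcal L,A)$. That paper shows that semistable sheaves need not be bounded over the whole ample cone. It also observes (Theorem 1.3′) that they are bounded if the nef cone of the surface is rational polyhedral.

In higher dimensions, boundedness and finiteness of walls have been studied for compact sets of polarizations ([Schmitt00], [Greb-Toma17], [Greb-Ross-Toma16], [Pavel-Ross-Toma24]). Any finite collection of the spaces $M(v,H)$ comes from one GIT problem [Greb-Ross-Toma19]. To our knowledge, no earlier finiteness theorem of this kind reaches the boundary of the ample cone for $n\ge3$.

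For a nef class $D\neq0$, let $\nu(D)$ be the largest $k$ for which $D^k$ is nonzero as a multilinear form on $N^1(X)_{\mathbb R}$. Call a cone $\Delta$ generated by finitely many real nef classes **admissible** if $D^{\nu(D)}$ is a real multiple of a rational form for every nonzero $D\in\Delta$. This holds whenever each generator is rational or big, and in particular for every rational polyhedral subcone of the nef cone. Let $\Delta^\circ$ be the set of ample classes in $\Delta$.

**Main Theorem.** *Let $\Delta$ be an admissible cone.*

*(1) In any characteristic, $\bigcup_{H\in\Delta^\circ}\mu(v,H)$ is bounded, and only finitely many sets $S(v\otimes\mathcal L,H)$ occur for $H\in\Delta^\circ$ and $\mathcal L\in N^1(X)_{\mathbb R}$.*

*(2) In characteristic zero, the spaces $M(v,H)$ for all rational $H\in\Delta^\circ$ are GIT quotients of one scheme by one group, and they are connected by one finite collection of Thaddeus-type flips. If $n=2$, the flips can be taken among the spaces $M(v\otimes\mathcal L,A)$.*

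*(3) If $n=2$, the result is optimal. An open convex cone of ample classes carries only finitely many sets $S(v,H)$ for every $v$ if and only if it lies in a rational polyhedral subcone of the nef cone.*

A Thaddeus-type flip here is a diagram $Y^{ss}_-/\!/G\to Y_0^{ss}/\!/G\leftarrow Y_+^{ss}/\!/G$ induced by inclusions of GIT-semistable loci. The morphisms need not be birational.

On a Fano manifold, a toric manifold or a nonsingular Mori dream space, we may take $\Delta$ to be the whole nef cone. Thus **in any dimension and rank, such a variety has only finitely many Gieseker moduli spaces of a given class.** By (3), a surface has finitely many sets $S(v,H)$ for every $v$ exactly when its nef cone is rational polyhedral.

The paper is organized as follows.

In §1 we measure the instability of a sheaf against a product of $n-1$ nef classes and control its change when one factor is replaced. The idea of changing one factor at a time appears in [Pavel-Ross-Toma24]. Our induction on the rank is modelled on [Matsuki-Wentworth97, §1].

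In §2 we prove the boundedness. A degenerating sequence of polarizations singles out a numerical "fibre" $D^k$ on which the sheaves have bounded instability. Their remaining instability produces a filtration, and the rationality of $D^k$ turns an asymptotic inequality for that filtration into an exact one, which contradicts semistability. The picture comes from suitable polarizations on fibred surfaces (cf. [Friedman98]), but no actual fibration is needed.

In §3 we deduce (1) and (2). The GIT constructions are quoted, and what is new in (2) is the finiteness. For $n\ge3$ we do not claim that the intermediate quotients are moduli spaces of sheaves.

In §4 we prove (3). We also decide, for complex surfaces with nef canonical class, when the moduli spaces are finite in number up to isomorphism. For $n\ge3$ we show that admissibility cannot be dropped, but we do not obtain a necessary and sufficient condition.

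## §1. Some Basic Inequalities.

Fix a very ample class $h$ with $T_X(h)$ globally generated. Write $B\le A$ if $A-B$ is nef.

A *$j$-product* is a product of $j$ real nef classes, possibly multiplied by a positive scalar. Equality and vanishing of products are understood as multilinear forms on $N^1(X)_{\mathbb R}$. Every nef class is at most a multiple of $h$, so a $j$-product $\pi$ vanishes if and only if $\pi h^{n-j}=0$.

We use the Hodge Index Theorem in the following form: if $\Omega$ is an $(n-2)$-product and $\Omega H^2>0$, then $(x,y)\mapsto\Omega xy$ is negative semidefinite on $H^\perp$.

**Lemma 1.1.** *Let $D$ be nef with $\nu(D)=k$, and let $\pi$ be a nonzero $j$-product.*

*(i) If $j<n$ and $\pi D=0$, then $j\ge k$ and $\pi=cD^k\pi'$, with $c>0$ and $\pi'$ a subproduct of $\pi$.*

*(ii) If $j=n$, then $D^k\pi'>0$ for some subproduct $\pi'$ with $n-k$ factors.*

*Proof of Lemma 1.1.* The volume polynomial of a list of nef classes is Lorentzian, and Lorentzian polynomials have M-convex support [Brändén-Huh20, Theorems 4.6 and 2.25]. Real classes are allowed because Lorentzian polynomials form a closed set. Hence the $n$-element sublists with positive product, if there are any, are the bases of a matroid.

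Apply this to the list consisting of the factors of $\pi$, $k$ copies of $D$, and $n$ copies of $h$. A sublist is independent exactly when its product is nonzero. Then (ii) is the augmentation property.

In (i), restrict the matroid to the factors of $\pi$ and the copies of $D$. Then $\pi$ is a basis, and $D^k$ extends to another basis $D^k\pi'$. Bases are connected by single exchanges. So it suffices to show that nonzero $j$-products $\alpha A$ and $\alpha B$ with $\alpha AB=0$ are proportional.

Complete $\alpha$ by ample classes to an $(n-2)$-product $\Omega$, and choose $c$ with $\Omega(A-cB)h=0$. Since $\Omega(A-cB)^2\ge0$, the Hodge Index Theorem gives $\Omega A=c\,\Omega B$. Thus, for ample $x_i$, the ratio
$$(\alpha Ax_1\cdots x_{n-j})/(\alpha Bx_1\cdots x_{n-j})$$
does not depend on the last variable. By symmetry it is constant. ∎

If $D$ is a positive combination of rational nef classes with sum $D_0$, and $k=\nu(D)<n$, then (i) gives $D^k=cD_0^k$. So cones generated by rational or big nef classes are admissible, as asserted in §0.

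**Definition 1.2.** For a torsion-free sheaf $G$, a subsheaf $F$ and an $(n-1)$-product $\gamma$, put
$$\xi_{F,G}=c_1(F)-\frac{rk(F)}{rk(G)}c_1(G),\qquad \delta(G)=\frac{c_1(G)^2}{rk(G)}-2ch_2(G),$$
$$\iota_G(\gamma)=\sup_{F\subset G}\xi_{F,G}\,\gamma,\qquad \|G\|_\gamma=\iota_G(\gamma)+h\gamma .$$

Thus $G$ is $H$-slope-semistable if and only if $\iota_G(H^{n-1})=0$. The function $\iota_G$ is nonnegative, sublinear and lower semicontinuous. An embedding $G\subset\mathcal O(ch)^{\oplus rk(G)}$ gives $\iota_G(\gamma)\le C_G\,h\gamma$. Consequently $\iota_G(\gamma)$ is the limit of the values obtained by adding small ample classes to the factors of $\gamma$. We use this to pass from rational ample classes to real nef ones.

In the rest of this section, $x\lesssim y$ means $x\le Cy$ with $C>0$ depending only on the rank.

**Lemma 1.3.** *Let $0=F_0\subset\dots\subset F_l=G$ have torsion-free factors $G_j$ of ranks $r_j>0$. Put $r=rk(G)$ and*
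$$\xi_j=\xi_{F_j,G},\qquad \zeta_j=(\xi_j-\xi_{j-1})/r_j,\qquad z=\max_j|\zeta_j\gamma|.$$
*Then*
$$\sum_j\delta(G_j)=\delta(G)+\sum_jr_j\zeta_j^2,\tag{1.1}$$
$$\iota_G(\gamma)\le\sum_j\iota_{G_j}(\gamma)+rz,\qquad \iota_{G_j}(\gamma)\le\iota_G(\gamma)+rz .$$
*If the filtration splits, or is the Harder–Narasimhan filtration for $\gamma$, then $z\le\iota_G(\gamma)$.*

*Proof of Lemma 1.3.* Formula (1.1) follows from the additivity of $ch$. If $G'\subset G$ has induced factors $G_j'\subset G_j$, then
$$\xi_{G',G}=\sum_j\xi_{G_j',G_j}+\sum_jrk(G_j')\zeta_j.$$
This gives the first inequality. For the second, take $G'$ to be the preimage in $F_j$ of a subsheaf of $G_j$.

In the split case, both $\pm r_j\zeta_j$ are of the form $\xi_{F,G}$. In the Harder–Narasimhan case the numbers $\zeta_j\gamma$ decrease, while $r_1\zeta_1=\xi_1$ and $-r_l\zeta_l=\xi_{l-1}$. ∎

**Lemma 1.4.** *For an $(n-2)$-product $\Omega$ and nef classes $H,A,B$,*
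$$-(\Omega H^2)(\delta(G)\Omega)\lesssim\|G\|_{\Omega H}^2,\tag{1.2}$$
$$-(\Omega AB)(\delta(G)\Omega)\lesssim\|G\|_{\Omega A}\|G\|_{\Omega B}.\tag{1.3}$$

*Proof of Lemma 1.4.* For (1.2) we may assume all classes integral and ample. If $G$ is semistable for $\Omega H$ and has rank $r$, then [Langer04, Theorem 3.3] states that in characteristic $p$
$$(\Omega H^2)(r\delta(G)\Omega)\ge-\Big(\frac{r(r-1)}{p-1}\,h\Omega H\Big)^2 .$$
In characteristic zero the right side is replaced by $0$, which is Bogomolov's inequality. For general $G$, apply this to the Harder–Narasimhan factors. Then use Lemma 1.3 and $(\Omega H^2)(\Omega\zeta_j^2)\le(\Omega H\zeta_j)^2$.

For (1.3), assume the classes ample and take $H=A+sB$ with $s=\|G\|_{\Omega A}/\|G\|_{\Omega B}$. Then $\|G\|_{\Omega H}\le2\|G\|_{\Omega A}$ and $\Omega H^2\ge2s\,\Omega AB$. ∎

**Proposition 1.5.** *With the same notation, and $x^+=\max(x,0)$,*
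$$(\Omega A^2)\|G\|_{\Omega B}\lesssim(\Omega AB)\Big(\|G\|_{\Omega A}+\sqrt{(\Omega A^2)(\delta(G)\Omega)^+}\Big).$$

*Proof of Proposition 1.5.* Assume all classes ample and suppress $\Omega$. For ample $H$ put
$$\rho(H)=BH/H^2,\qquad e(H)=\|G\|_H+\sqrt{H^2\delta(G)^+}.$$
The Cauchy–Schwarz inequality on $H^\perp$ gives, for every divisor class $\xi$,
$$|\xi B|\le\rho(H)\Big(|\xi H|+\sqrt{(\xi H)^2-\xi^2H^2}\Big).\tag{1.4}$$
In particular $hB\le2\rho(A)\,hA$. It remains to prove $\iota_G(B)\lesssim\rho(A)e(A)$. We use induction on the rank, and may assume $\iota_G(B)>0$, which excludes rank one.

The continuous function $t\mapsto\iota_G(A+tB)$ is less than $\|G\|_A$ at $t=0$ and tends to infinity. Choose $H=A+tB$, $t>0$, with $\iota_G(H)=\|G\|_A$.

The function $\sqrt{(A+tB)^2}$ is increasing and concave in $t$. Hence $\rho(H)\sqrt{H^2}\le\rho(A)\sqrt{A^2}$ and $\rho(H)\le\rho(A)$. Also $t\rho(H)\le1$. Therefore
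$$\rho(H)e(H)\le2\rho(A)e(A)+hB\le4\rho(A)e(A).$$

Choose a saturated $F\subset G$ such that $\xi=\xi_{F,G}$ satisfies $\xi H>0$, and let $Q=G/F$. Then $\xi H\le e(H)$, and Lemma 1.3 gives $\|F\|_H,\|Q\|_H\lesssim e(H)$. By (1.1),
$$H^2\delta(F)+H^2\delta(Q)-\Big(\frac1{rk(F)}+\frac1{rk(Q)}\Big)H^2\xi^2\le e(H)^2 .$$
Each of the three terms on the left is at least $-Ce(H)^2$, by (1.2) and the Hodge Index Theorem. So each is also $\lesssim e(H)^2$.

Now (1.4), and the induction hypothesis for the pair $(H,B)$, give
$$|\xi B|,\ \iota_F(B),\ \iota_Q(B)\lesssim\rho(H)e(H).$$
Lemma 1.3 finishes the proof. ∎

**Corollary 1.6.** *Suppose that*
$$\delta(G)\Omega\le N\,h^2\Omega\quad\text{for all $(n-2)$-products }\Omega.\tag{1.5}$$
*Then, with constants depending only on the rank, $n$ and $N$:*

*(i) $(\Omega A^2)\|G\|_{\Omega B}\lesssim(\Omega AB)\|G\|_{\Omega A}$.*

*(ii) $\|G\|_{B_1\cdots B_{n-1}}\lesssim\|G\|_{A_1\cdots A_{n-1}}$ for nef classes $B_i\le A_i$.*

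*Proof of Corollary 1.6.* Part (i) follows from Proposition 1.5 and $(\Omega A^2)(\Omega h^2)\le(\Omega Ah)^2$. For (ii), reduce to ample classes and change one factor at a time, noting that $B\le A$ implies $\Omega AB\le\Omega A^2$. ∎

## §2. Key Boundedness Theorem.

**Theorem 2.1.** *Let $\Delta$ be admissible, and fix $r$ and $N$. Then $\iota_E(h^{n-1})$ is bounded on the set of torsion-free sheaves $E$ of rank $r$ which satisfy (1.5) and have $\iota_E(H^{n-1})=0$ for some big $H\in\Delta$.*

*Proof of Theorem 2.1.* Suppose there is a sequence of such pairs $(E,H)$ with $\iota_E(h^{n-1})\to\infty$. We suppress the index and pass to subsequences freely. "Fixed" means independent of the index. The constants in $\lesssim$, $\asymp$ and $O(\cdot)$ may now depend on any fixed data.

**Step 1: Splitting the polarization.**

Write $H=\sum_{a=1}^st_aA_a$, with fixed generators $A_a$ of $\Delta$ and $t_1\ge\dots\ge t_s>0$. Put $D_a=A_1+\dots+A_a$. For $1\le i\le n$, let $a(i)$ be the least $a$ with $\nu(D_a)\ge i$. It exists because $H$ is big. We claim that
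$$d_i:=H^ih^{n-i}\asymp t_{a(1)}\cdots t_{a(i)}.\tag{2.1}$$
A nonzero product $A_{a_1}\cdots A_{a_i}$ with $a_1\le\dots\le a_i$ has $a_j\ge a(j)$, which gives the upper bound. For the lower bound, $t_aD_a\le H$, and $D_{a(1)}\cdots D_{a(i)}\ne0$ by Lemma 1.1(i).

Put $u_i=\|E\|_{H^ih^{n-1-i}}/d_i$ for $0\le i\le n-1$. Then $u_0\to\infty$ and $u_{n-1}=1$. Choose $k$ with $1\le k\le n-1$ such that $u_{k-1}\to\infty$ and $u_k$ is bounded. Corollary 1.6(i), with $\Omega=H^{k-1}h^{n-1-k}$, $A=H$ and $B=h$, gives
$$d_{k+1}d_{k-1}u_{k-1}\lesssim d_k^2u_k.$$
By (2.1), $t_{a(k+1)}/t_{a(k)}\to0$. Hence there is a fixed $b$ with $a(k)\le b<a(k+1)$ and $t_{b+1}/t_b\to0$.

Call $A_1,\dots,A_b$ the *large* generators and the others *small*. Put
$$H'=\sum_{a\le b}t_aA_a,\quad H''=H-H',\quad D=D_b,\quad \Phi=D^k,\quad q=n-k,$$
$$d'=H'^{\,k-1}h^{q+1},\qquad\Gamma=H'^{\,k-1}/d',\qquad\lambda=\Gamma h^q .$$
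Then $\nu(D)=k$ and $h\lambda=1$. By Lemma 1.1(i), both $H'^{\,k}$ and $\Gamma D$ are positive multiples of $\Phi$. The proof of (2.1) also gives $H'^{\,k}h^q\asymp d_k$. We claim that
$$\|E\|_{\Phi h^{q-1}}\lesssim1,\qquad R:=\|E\|_\lambda\to\infty.\tag{2.2}$$

For the first assertion, Corollary 1.6(ii) gives $\|E\|_{H'^kh^{q-1}}\lesssim u_kd_k$.

For the second, apply Corollary 1.6(i) with $\Omega=H'^{\,i}H^{k-2-i}h^q$, $A=H'$ and $B=H$, for $0\le i\le k-2$. Each ratio $\Omega AB/\Omega A^2$ is at most $d_k/(H'^{\,k}h^q)\lesssim1$. Thus $u_{k-1}d_{k-1}\lesssim d'R$. Since $d'\le d_{k-1}$, we get $R\to\infty$.

**Step 2: The filtration.**

Let $\varphi(i)$ be the supremum of $\xi_{F,E}\lambda$ over subsheaves $F$ of rank $i$. We may assume that $\varphi(i)/R$ converges in $[-\infty,1]$. Let $P$ be the least concave function on $[0,r]$ lying above these limits. It vanishes at $0$ and $r$ and has maximum $1$. Let its vertices be at $0=s_0<\dots<s_l=r$, and let its slopes be $p_1>\dots>p_l$. Note that $l\ge2$.

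Choose saturated subsheaves $F_j$ of rank $s_j$ with $\xi_{F_j,E}\lambda\ge\varphi(s_j)-1$. They are eventually nested. Otherwise $F_j\cap F_{j+1}$ and $F_j+F_{j+1}$ would have ranks $s_j-a$ and $s_{j+1}+a$ with $a>0$. Additivity of $\xi$ would then give
$$P(s_j-a)+P(s_{j+1}+a)\ge P(s_j)+P(s_{j+1}),$$
which is impossible at vertices.

Use the notation of Lemma 1.3 for this filtration of $E$, and put $G=\bigoplus G_j$. Since $\delta(G)=\delta(E)$, Corollary 1.6 applies to $G$. Because $P$ is linear between its vertices,
$$\zeta_j\lambda/R\to p_j,\qquad\|G_j\|_\lambda=o(R),\qquad\|G\|_\lambda\lesssim R.\tag{2.3}$$
Define
$$\xi=\sum_{j<l}(p_j-p_{j+1})\xi_j=\sum_jp_jr_j\zeta_j .$$
The coefficients $p_j-p_{j+1}$ are fixed and positive, so the semistability of $E$ gives
$$\xi H^{n-1}\le0.\tag{2.4}$$

**Step 3: The class $\xi$ along and across the fibre.**

**Claim 2.2.** *After passing to a subsequence:*

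*(i) $\xi\Phi\beta\ge0$ for every $(q-1)$-product $\beta$ and every index.*

*(ii) There is $\kappa>0$ such that $\xi\Gamma\beta/R\to\kappa\,\Phi\beta$ for every fixed $q$-product $\beta$.*

*Proof of Claim 2.2.* Let $\beta$ be a product of $q-1$ fixed ample classes, and put $\Omega=\Gamma\beta$. Then $\Omega D^2=0$, and $\Omega xy\asymp1$ for fixed ample $x,y$. The class
$$w_j=\zeta_j-\frac{\Omega\zeta_jh}{\Omega Dh}D$$
is orthogonal to $h$, so $-\Omega w_j^2\ge0$. Since $\Gamma D$ is a positive multiple of $\Phi$, formula (1.1) becomes
$$\sum_j\delta(G_j)\Omega+\sum_jr_j(-\Omega w_j^2)=\delta(E)\Omega+\frac2{\Phi\beta h}\sum_jr_j(\zeta_j\Gamma\beta h)(\zeta_j\Phi\beta).\tag{2.5}$$
Here $\delta(E)\Omega\lesssim1$ by (1.5). Moreover, (1.3) with $A=D$ and $B=h$ gives
$$-\delta(G_j)\Omega\lesssim\|G_j\|_{\Phi\beta}\|G_j\|_{\Gamma\beta h}.\tag{2.6}$$

First take $\beta=h^{q-1}$. Put $y_j=\xi_j\Phi h^{q-1}$ and $Y=\max|y_j|$. By (2.2) and Lemma 1.3, the $y_j$ are bounded above and $\|G_j\|_{\Phi h^{q-1}}\lesssim1+Y$. Dividing (2.5) by $R$ and using (2.3) and (2.6), we find
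$$\sum_{j<l}(p_j-p_{j+1})y_j\ge-o(1+Y).$$
Hence $Y$ is bounded, and so is $\|G\|_{\Phi h^{q-1}}$.

Return to general $\beta$. Corollary 1.6(ii) for $G$, together with Lemma 1.3, gives
$$|\zeta_j\Phi\beta|,\ \|G_j\|_{\Phi\beta}\lesssim1,\qquad|\zeta_j\Gamma\beta h|,\ \|G_j\|_{\Gamma\beta h}\lesssim R.\tag{2.7}$$
Thus the forms $\xi_j\Phi$ are bounded. By admissibility, $\Phi$ is a multiple of a rational form, and $r\xi_j$ is integral. So these forms take finitely many values, and we may assume that **the form $\xi\Phi$ is fixed**. This is the only use of the rationality hypothesis.

By (2.6) and (2.7), the right side of (2.5) is $\lesssim R$, and every term on the left is at least $-CR$. Therefore
$$\delta(G_j)\Omega\lesssim R,\qquad-\Omega w_j^2\lesssim R.$$
Let $x$ be a fixed ample class. Proposition 1.5 and the Cauchy–Schwarz inequality on $h^\perp$ give, respectively,
$$\|G_j\|_{\Gamma\beta x}\lesssim\|G_j\|_{\Gamma\beta h}+\sqrt R,\qquad\frac{\zeta_j\Gamma\beta x}{\Phi\beta x}=\frac{\zeta_j\Gamma\beta h}{\Phi\beta h}+O(\sqrt R).$$
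Start from (2.3) and replace the $q$ factors $h$ one at a time. For every product $\beta'$ of $q$ fixed ample classes we obtain
$$\|G_j\|_{\Gamma\beta'}=o(R),\qquad\zeta_j\Gamma\beta'/R\to p_j\,\frac{\Phi\beta'}{\Phi h^q}.\tag{2.8}$$
By multilinearity this proves (ii), with $\kappa=\sum r_jp_j^2/(\Phi h^q)$.

Finally, (2.6)–(2.8) show that the left side of (2.5) is at least $-o(R)$. Dividing by $R$ and passing to the limit gives $\xi\Phi\beta\ge0$. The form $\xi\Phi$ is fixed, so this holds for every index. It extends to nef factors by continuity. This proves (i). ∎

**Step 4: The contradiction.**

Expand
$$H^{n-1}=\sum_i\binom{n-1}{i}H'^{\,i}H''^{\,n-1-i}$$
into terms $t^\alpha t^\beta\alpha\beta$. Here $\alpha$ is an ordered product of $i$ large generators, $\beta$ is an ordered product of $n-1-i$ small ones, and $t^\alpha,t^\beta$ are the products of the corresponding coefficients.

Let $T$ be the sum of $t^\beta$ over the products $\beta$ of $q$ small generators with $\Phi\beta>0$. Since $H$ is big, $\Phi H''^{\,q}=\Phi H^q>0$, so $T>0$. There are three kinds of terms.

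*Case A: $D\alpha\beta=0$.* This includes all terms with $i\ge k$. By Lemma 1.1(i), $\alpha\beta$ is either zero or $\Phi$ times a $(q-1)$-product. Claim 2.2(i) gives $\xi\alpha\beta\ge0$.

*Case B: $D\alpha\beta>0$ and $i=k-1$.* By Lemma 1.1(i), the condition means that $\alpha\ne0$ and $\Phi\beta>0$. Up to the binomial coefficient, these terms add up to $d'\,\Gamma\sum_{\Phi\beta>0}t^\beta\beta$. By Claim 2.2(ii), they contribute at least $c\,d'RT$ to $\xi H^{n-1}$, with $c>0$ fixed.

*Case C: $D\alpha\beta>0$ and $m:=k-1-i\ge1$.* Lemma 1.1(ii) gives a subproduct $\pi'$ of $D\alpha\beta$ with $\Phi\pi'>0$. Since $\Phi$ kills $D$ and the large generators, $\pi'$ is a subproduct of $\beta$. Hence $t^\beta\le T\,t_{b+1}^m$. Next,
$$|\xi\alpha\beta|\lesssim\|G\|_{\alpha\beta}\lesssim\|G\|_{\alpha h^{q+m}}\lesssim\|G\|_{\alpha D^mh^q}.$$
The last step consists of $m$ applications of Corollary 1.6(i) with $A=D$ and $B=h$. In each of them $\Omega D^2$ is a fixed positive number, because $\alpha D^{m+1}\ne0$ by Lemma 1.1(i).

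We have $t_aA_a\le H'$ for $a\le b$, and $t_bD\le H'$. So Corollary 1.6(ii) gives
$$t^\alpha t_b^m\|G\|_{\alpha D^mh^q}\lesssim\|G\|_{H'^{k-1}h^q}\lesssim d'R.$$
The contribution of this term is therefore $O\big((t_{b+1}/t_b)^m d'RT\big)=o(d'RT)$.

Adding the three cases, we find $\xi H^{n-1}>0$ for large indices. This contradicts (2.4) and proves Theorem 2.1. ∎

## §3. Stratifications and Finiteness of Flips.

Let $\Delta$ be admissible.

**Proposition 3.1.** *The set $\bigcup_{H\in\Delta^\circ}\mu(v,H)$ is bounded. So is the set of saturated subsheaves $F\subset E$ with $E\in\mu(v,H)$ and $\xi_{F,E}H^{n-1}=0$ for some $H\in\Delta^\circ$.*

*Proof of Proposition 3.1.* Every subvariety of codimension two is a component of a complete intersection of multiples of $h$, and nef products are nonnegative on effective cycles. So (1.5) holds with $N$ depending only on $v$.

Theorem 2.1 now bounds the maximal $h$-slope of the sheaves $E$. Torsion-free sheaves with fixed Hilbert polynomial and maximal slope bounded above form a bounded set ([Langer04, §4]; cf. [Huybrechts-Lehn10, Theorem 3.3.7]).

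For $F$ as stated, $F\oplus E/F$ also lies in $\mu(v,H)$. Thus $F$ is a torsion-free quotient of a member of a bounded set, and its $h$-slope is bounded by Lemma 1.3. Grothendieck's lemma [Huybrechts-Lehn10, Lemma 1.7.9] shows that such quotients are bounded. ∎

We also need a standard local fact.

$(*)$ *Given a bounded set of torsion-free sheaves $E$ and an ample class $H_0$, only finitely many classes $\xi_{F,E}$ satisfy $\xi_{F,E}H^{n-1}\ge0$ for some $H$ near $H_0$.*

Indeed, for a uniform $c$, the class $ch-c_1(F)$ is then effective of bounded degree.

**Proposition 3.2.** *Only finitely many sets $\mu(v,H)$ and $S(v\otimes\mathcal L,H)$ occur for $H\in\Delta^\circ$ and $\mathcal L\in N^1(X)_{\mathbb R}$.*

*Proof of Proposition 3.2.* Let $\Xi$ be the finite set of Chern characters of the nonzero subsheaves $F$ in Proposition 3.1. The set $\Delta^\circ$ is a union of relatively open faces of $\Delta$, hence semialgebraic. Stratify it by the signs of the polynomials $\xi_{F,E}H^{n-1}$ attached to $\Xi$. The strata have finitely many connected components.

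Let $Z$ be one such component, and fix $E$. The set of $H\in Z$ with $E\in\mu(v,H)$ is closed. To see that it is open, take $H_0$ in it. By $(*)$, only finitely many classes of saturated subsheaves matter near $H_0$. Those with $\xi_{F,E}H_0^{n-1}<0$ remain negative nearby. The others come from $\Xi$ and vanish on all of $Z$. Hence $\mu(v,H)$ is constant on $Z$.

Finally, $E$ lies in $S(v\otimes\mathcal L,H)$ if and only if it lies in $\mu(v,H)$ and has no saturated subsheaf whose class is in $\Xi$ and whose reduced twisted Hilbert polynomial exceeds that of $v$. So $S(v\otimes\mathcal L,H)$ is determined by $\mu(v,H)$ and a subset of $\Xi$. ∎

*Proof of the Main Theorem, (1) and (2).* Part (1) is Propositions 3.1 and 3.2.

A moduli space corepresents the functor of families of semistable sheaves, so it depends only on the set of those sheaves. Choose ample line bundles $H_1,\dots,H_m$ representing all the sets $S(v,H)$ with $H\in\Delta^\circ$ rational.

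In characteristic zero, the master space theorem of [Greb-Ross-Toma19] applies to any such finite list. It provides an affine scheme $Y$, an action of a product $G$ of general linear groups, and characters $\theta_i$ with $M(v,H_i)=Y/\!/_{\theta_i}G$. Any two of these quotients are related by finitely many Thaddeus-type flips. This proves the first assertion of (2).

If $n=2$, apply the Main Theorem of [Matsuki-Wentworth97] to the cone spanned by $H_1,\dots,H_m$, whose nonzero classes are ample. It connects the spaces $M(v,H_i)$ by finitely many flips, contraction morphisms and their inverses among twisted moduli spaces. ∎

**Remark 3.3.** For $n\ge3$, finiteness on the whole ample cone does not force the nef cone to be rational. The following threefold is of the kind used in [Cutkosky00].

Let $S\subset\mathbb P^3_{\mathbb C}$ be a smooth quartic with Picard lattice $\mathbb ZH\oplus\mathbb Z\Lambda$, where $H^2=4$, $H\Lambda=0$ and $\Lambda^2=-8$. It has no $(-2)$-curves, so its nef cone is its closed positive cone. Let $X$ be the blow-up of $\mathbb P^3$ along a smooth curve in $|4H+\Lambda|$, and let $\tilde S$ be the strict transform of $S$.

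For $t\ge0$, the class $tH+\tilde S$ is nef if and only if its restriction $tH-\Lambda$ to $\tilde S$ is nef, that is, if and only if $t\ge\sqrt2$. So the nef cone of $X$ is spanned by the big classes $H$ and $\sqrt2H+\tilde S$. It is admissible but not rational.

## §4. The Converse: Case of Surfaces.

Let $X$ be a surface and $\mathcal C$ its open positive cone. We write $v=(r,c_1,c_2)$. An *$N$-wall* is a hyperplane $\xi^\perp$ with $\xi$ integral and $-N\le\xi^2<0$.

**Lemma 4.1.** *There is an $N$ with the following property. If an open convex cone $U$ of ample classes lies in no rational polyhedral subcone of the nef cone, then $U$ contains segments crossing arbitrarily many $N$-walls.*

*Proof of Lemma 4.1.* We first check that only finitely many $N$-walls meet the interior of a rational polyhedral cone in $\overline{\mathcal C}$. For such a wall there are integral generators $A,B$ with $\xi A>0>\xi B$. Isotropic coordinates in the plane they span give
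$$-N(AB)\le\xi^2(AB)\le2(\xi A)(\xi B).$$
So the nonzero integers $\xi A$ and $\xi B$ are bounded. Since $(A+B)^2>0$, the Hodge Index Theorem bounds $\xi$.

By reduction theory [AMRT10, Chapter II], there is a rational polyhedral cone $\Pi\subset\overline{\mathcal C}$ of full dimension whose translates, under the isometries of $N^1(X)$ preserving $\mathcal C$, cover $\mathcal C$. Choose $N$ so that every facet of $\Pi$ meeting $\mathcal C$ lies on an $N$-wall. Each chamber cut out in $\mathcal C$ by the $N$-walls then lies in a translate of $\Pi$. By the first paragraph its closure is rational polyhedral, so it has finitely many adjacent chambers.

Suppose that segments in $U$ cross a bounded number of $N$-walls. Then $U$ meets finitely many chambers, so it lies in a rational polyhedral cone $\Sigma\subset\overline{\mathcal C}$. The generators of $\Sigma$ are pseudoeffective. By the Zariski decomposition, each is negative on only finitely many irreducible curves. Hence the intersection of $\Sigma$ with the nef cone is rational polyhedral. It contains $U$, a contradiction. ∎

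The next lemma is the usual construction of bundles at a wall (cf. [Qin93]).

**Lemma 4.2.** *Let $L$ be a line bundle with $L^2<0$ and $LA=0$ for an ample class $A$. Suppose that*
$$e:=-2L^2-LK_X-\chi(\mathcal O_X)>0.$$
*Then there are nonsplit extensions $0\to L^{-1}\to E\to L\to0$. They are all $H$-slope-stable for $H$ near $A$ with $LH>0$, and they are unstable whenever $LH<0$. For rational $H$ of the first kind, $\dim M((2,0,-L^2),H)\ge e-1$.*

*Proof of Lemma 4.2.* Riemann–Roch gives $h^1(L^{-2})\ge e$. A saturated rank one subsheaf of $E$ of nonnegative $A$-degree either equals $L^{-1}$ or maps isomorphically to $L$. The latter would split the extension. Now $(*)$ gives stability near $A$ on the side $LH>0$. On the other side, $L^{-1}$ destabilizes.

Since $\mathrm{Hom}(L^{-1},L)=0$, nonproportional extension classes give nonisomorphic bundles. ∎

**Theorem 4.3.** *Let $U$ be an open convex cone of ample classes, and fix $r\ge2$. The following are equivalent.*

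*(a) $U$ lies in a rational polyhedral subcone of the nef cone.*

*(b) For every $c_2$, the set $\bigcup_{H\in U}\mu((r,0,c_2),H)$ is bounded.*

*(c) For every $c_2$, only finitely many sets $S((r,0,c_2),H)$ occur for rational $H\in U$.*

*Proof of Theorem 4.3.* By §3, (a) implies (b) and (c), and indeed their analogues for every $v$.

Suppose (a) fails. By Lemma 4.1 and the pigeonhole principle, there are rational segments in $U$ crossing arbitrarily many walls $L^\perp$, at distinct points, with one fixed value of $L^2$. After taking a fixed multiple and adjusting signs, we may assume
$$L^2=-2c,\qquad c\in\mathbb Z_{>0},\qquad4c>\chi(\mathcal O_X),\qquad LK_X\le0.$$

The sheaves $L\oplus L^{-1}\oplus\mathcal O_X^{r-2}$ are slope-semistable on $L^\perp$ and have fixed Chern classes. By the Hodge Index Theorem, $|Lh|$ is unbounded. So (b) fails.

Let $E$ be as in Lemma 4.2, and let $I$ be an ideal sheaf of colength $c$. Then $E$ and $I$ have the same reduced Hilbert polynomial for every polarization. Hence $E\oplus I^{\oplus(r-2)}$, of class $(r,0,rc)$, is Gieseker-semistable just on one side of the wall and unstable everywhere on the other side.

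If a segment crosses $2m$ of these walls, at least $m$ have their unstable side in the same direction. Points just on the semistable side of those $m$ walls give $m$ different sets $S((r,0,rc),H)$. So (c) fails. ∎

This proves (3) and completes the proof of the Main Theorem.

One may still hope for finiteness up to isomorphism, since automorphisms of $X$ can identify different chambers. For nef $K_X$, this is the only way it can happen.

**Theorem 4.4.** *Let $X$ be a complex surface with $K_X$ nef. The following are equivalent.*

*(a) The ample cone is covered by the $\mathrm{Aut}(X)$-translates of a rational polyhedral subcone of the nef cone.*

*(b) For every $v$, the spaces $M(v\otimes\mathcal L,H)$, with $\mathcal L$ and $H$ rational, fall into finitely many isomorphism classes.*

*(c) For every $c_2$, $\dim M((2,0,c_2),H)$ is bounded independently of $H$.*

*Proof of Theorem 4.4.* Assume (a). An automorphism moves $H$ into the given cone and preserves the rank and the discriminant. Tensoring with a line bundle, and changing $\mathcal L$ accordingly, moves $c_1$ into a finite set of representatives of $N^1(X)/rN^1(X)$. Proposition 3.2 then gives (b). Clearly (b) implies (c).

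Assume (c), and take $N$ as in Lemma 4.1. Applying Lemma 4.2 to a fixed multiple of $\pm\xi$ shows that $|\xi K_X|$ is bounded over the $N$-walls meeting the ample cone.

*Case $\kappa(X)=2$.* Since $K_X^2>0$, there are finitely many such $\xi$. By Lemma 4.1 the nef cone itself is rational polyhedral.

*Case $\kappa(X)=0$.* Here (a) always holds, by the cone theorem of Sterk, Namikawa and Kawamata (see [Totaro10]).

*Case $\kappa(X)=1$.* The class $K_X$ is numerically a positive multiple of the elliptic fibre $f$. Let $V$ be the span of the fibre components, and let $Z=\{B:Bf=1\}$.

A divisor $x$ with $xf=0$ defines a translation of the generic fibre. This extends to an automorphism of the minimal surface $X$, which acts on $Z/V$ as translation by $\pm x$. These translations act cocompactly. An ample $B\in Z$ has degree between $0$ and $1$ on every fibre component, and the intersection form on $V$ has kernel $\mathbb Rf$. Hence there is a bounded open convex $Z_0\subset Z$ such that the translates of
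$$U=\mathrm{Amp}(X)\cap\mathbb R_{>0}(Z_0+\mathbb Rf)$$
cover the ample cone. By Lemma 4.1, it suffices to show that $U$ meets finitely many $N$-walls.

Suppose $\xi(B+tf)=0$, with $B\in Z_0$ and $B+tf$ ample. Then $t$ is bounded below. Write $\xi=af+bh+\xi_0$ with $\xi_0\perp f,h$. The number $b=\xi f/hf$ takes finitely many values. From $-N\le\xi^2<0$ we get
$$-\xi_0^2=2ab(fh)+O(1).$$
Thus $\xi_0=O(1+\sqrt{|a|})$, and $ab\ge0$ when $|a|$ is large. The equation of the wall reads
$$a+tb(fh)=O(1+\sqrt{|a|}).$$
This bounds $a$, and hence $\xi$. ∎

**Remark 4.5.**

(1) Let $S$ be the square of an elliptic curve, and let $X$ be a smooth double cover of $S$ with ample branch divisor. Then $K_X$ is ample, and the nef cone of $X$ has the round nef cone of $S$ as a linear section. By the case $\kappa(X)=2$ above, for some fixed $c_2$ the spaces $M((2,0,c_2),H)$ have unbounded dimension. On very general blow-ups of the plane, unbounded dimensions were found in [Coskun-Huizenga24] under the SHGH conjecture.

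(2) Admissibility cannot be omitted from the Main Theorem in any dimension. Take a full-dimensional polyhedral subcone of the nef cone of $S$ with an irrational isotropic ray. Its interior violates Theorem 4.3(a). Pull the resulting sheaves back to $S\times\mathbb P^{n-2}$, and adjoin the hyperplane class to the cone. This gives an unbounded set of slope-semistable sheaves of one class.

## §5. References.

[AMRT10]; A. Ash, D. Mumford, M. Rapoport, Y.-S. Tai, Smooth Compactifications of Locally Symmetric Varieties, 2nd edition, Cambridge Univ. Press (2010)

[Brändén-Huh20]; P. Brändén, J. Huh, Lorentzian polynomials, Annals of Math. 192 (2020), 821–891

[Coskun-Huizenga24]; I. Coskun, J. Huizenga, Interpolation and moduli spaces of vector bundles on very general blowups of the projective plane, Épijournal Géom. Algébrique 8 (2024)

[Cutkosky00]; S. D. Cutkosky, Irrational asymptotic behaviour of Castelnuovo–Mumford regularity, J. reine angew. Math. 522 (2000), 93–103

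[Friedman98]; R. Friedman, Algebraic Surfaces and Holomorphic Vector Bundles, Springer (1998)

[Greb-Ross-Toma16]; D. Greb, J. Ross, M. Toma, Variation of Gieseker moduli spaces via quiver GIT, Geom. Topol. 20 (2016), 1539–1610

[Greb-Ross-Toma19]; D. Greb, J. Ross, M. Toma, A master space for moduli spaces of Gieseker-stable sheaves, Transform. Groups 24 (2019), arXiv:1605.06642

[Greb-Toma17]; D. Greb, M. Toma, Compact moduli spaces for slope-semistable sheaves, Algebr. Geom. 4 (2017), 40–78

[Huybrechts-Lehn10]; D. Huybrechts, M. Lehn, The Geometry of Moduli Spaces of Sheaves, 2nd edition, Cambridge Univ. Press (2010)

[Langer04]; A. Langer, Semistable sheaves in positive characteristic, Annals of Math. 159 (2004), 251–276

[Matsuki-Wentworth97]; K. Matsuki, R. Wentworth, Mumford–Thaddeus principle on the moduli space of vector bundles on an algebraic surface, Internat. J. Math. 8 (1997), 97–148

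[Pavel-Ross-Toma24]; M. Pavel, J. Ross, M. Toma, Uniform boundedness of semistable pure sheaves on projective manifolds, arXiv:2403.12855

[Qin93]; Z. Qin, Equivalence classes of polarizations and moduli spaces of sheaves, J. Diff. Geom. 37 (1993), 397–415

[Schmitt00]; A. Schmitt, Walls for Gieseker semistability and the Mumford–Thaddeus principle for moduli spaces of sheaves over higher dimensional bases, Comment. Math. Helv. 75 (2000), 216–230

[Totaro10]; B. Totaro, The cone conjecture for Calabi–Yau pairs in dimension 2, Duke Math. J. 154 (2010), 241–263
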